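\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbF}{\mathbb{F}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfo}{\mathfrak{o}}
\newcommand{\msq}{\mathsf{q}}
\newcommand{\K}{\Bbbk}

\title[Cyclic covers without resolution]{Stable irrationality of cyclic covers \\ without resolution of singularities}
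\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Okada's theorem: if $n \ge 3$ and $d \ge n+1$, then no nontrivial cyclic cover of $\mbP^n$ with very general branch divisor of degree $d$ is stably rational.
The proof uses neither resolution of singularities nor Chow groups, and it is the same for all dimensions and covering degrees.
It also yields his results on conic bundles, on covers of complete intersections and on weighted hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the rationality problem for the cyclic covers
\[
X = (y^m = f (x_0,\dots,x_n)) \subset \mbP (1^{n+1}, d/m)
\]
of $\mbP^n$, where $f$ is a form of degree $d$ and the covering degree $m \ge 2$ divides $d$.
We begin with what is known.
Koll\'ar \cite{Kol1}, \cite[V.5]{Kol2} discovered that the reduction of $X$ modulo a prime dividing $m$ can carry nonzero $(n-1)$-forms even when $X$ is Fano.
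He deduced that many of these covers are irrational, and that some have no birational conic bundle structure.
Stable rationality became accessible through the specialization method of Voisin \cite{Voi} and Colliot-Th\'el\`ene and Pirutka \cite{CTP1}, which Totaro \cite{Tot} combined with Koll\'ar's forms.
These ideas led to the following theorem of Okada, whose first assertion had been proved for prime $m$ in \cite{CTP2}.

\begin{Thm}[{\cite[Theorem 1.1]{Oka}}] \label{mainthm}
Let $n \ge 3$, and let $X \to \mbP^n_{\mbC}$ be a cyclic cover of degree $m \ge 2$ whose branch divisor is very general of degree $d$.
\begin{enumerate}
\item If $d \ge n+1$, then $X$ is not stably rational.
\item If $d \ge n+2$ and $m$ is not a power of $2$, then $X$ is not birational to a conic bundle.
\end{enumerate}
\end{Thm}

Schreieder \cite{Sch2} later proved stable irrationality under a bound on $d$ which is logarithmic in $n$, using unramified cohomology.
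His bound requires $d \ge 3m$, so it does not contain Theorem \ref{mainthm}(1).

Our aim is a simpler proof of Theorem \ref{mainthm}.
The reduction $Y$ of $X$ is singular, and most of \cite{Oka} is spent on constructing a universally $\CH_0$-trivial resolution of $Y$ to which Koll\'ar's forms extend.
This takes a case analysis of critical points and chains of blowups, which are especially delicate in characteristic $2$ and odd dimension.
The proof then invokes the specialization theorem of \cite{CTP1}, Totaro's theorem on zero-cycles and differential forms, and, for (2), Koll\'ar's results on uniruledness.

We use none of these and work on $Y$ itself.
In local coordinates, Koll\'ar's forms are multiples of
\[
\frac{\prod_{j \ne i} x_j}{\partial f/\partial x_i} \cdot \bigwedge_{j \ne i} \frac{d x_j}{x_j}.
\]
Suppose that the Hessian of $f$ has rank at least $2$ at a critical point.
Then on any curve through this point the first factor vanishes there, for suitable coordinates and a suitable $i$ (Lemma \ref{lem:local}).
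This observation replaces the resolution.
It implies that the forms are constant along all rational curves on $Y$, including those through singular points, and both parts of the theorem follow.

The framework around this observation is not new.
Specialization of $R$-equivalence is known from work of Madore and of Koll\'ar \cite{Kol3}.
Its use in place of $\CH_0$ was suggested in \cite[Remarque 1.19]{CTP1} and developed by Colliot-Th\'el\`ene \cite[\S 6]{CT}.
That forms on a \emph{smooth} proper variety are constant on $R$-equivalence classes is shown by Fiammengo and L\"uders \cite[proof of Proposition 3.2]{FL}, following Colliot-Th\'el\`ene.
The idea of replacing $\CH_0$-triviality of a resolution by the vanishing of the obstruction over the singular locus is due to Schreieder \cite{Sch1}, for unramified cohomology.
We prove all that we need of this, since the proofs are short.

The same argument gives the other two theorems of \cite{Oka}.

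\begin{Thm}[{\cite[Theorem 1.2]{Oka}}] \label{mainthmgen}
Let $n \ge 3$ and let $Z \subset \mbP^{n+r}_{\mbC}$ be a very general complete intersection of type $(d_1,\dots,d_r)$.
Let $X \to Z$ be the cyclic cover $y^m = f$, where $m \ge 2$ divides $d$ and $f$ is a very general form of degree $d$.
Put $\nu = d + d_1 + \cdots + d_r - n - r - 1$.
If $\nu \ge 0$, then $X$ is not stably rational.
If $\nu \ge 1$ and $m$ is not a power of $2$, then $X$ is not birational to a conic bundle.
\end{Thm}

\begin{Thm}[{\cite[Theorem 1.3]{Oka}}] \label{mainthmwt}
Let $n \ge 3$, let $a, b$ be coprime positive integers, and let $d = l a = m b$ with $l, m \ge 2$.
Assume that some prime divides $m$ but not $l$, and that $n + a \le d < n+a+b$.
Then a very general hypersurface of degree $d$ in $\mbP_{\mbC} (1^n,a,b)$ is nonsingular, Fano and not stably rational.
\end{Thm}

\section{Preliminaries} \label{sec:prelim}

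We first reduce the problem to one about rational curves in positive characteristic.
Varieties are integral but may be singular.
For a variety $X$ with function field $F$, we write $\delta_X \in X (F)$ for its generic point.

\begin{Def}
Let $X$ be a scheme over a ring $B$, and let $F$ be a field over $B$.
Two points $P, Q \in X (F)$ are {\it linked} if $P = \varphi (0)$ and $Q = \varphi (\infty)$ for some $B$-morphism $\varphi \colon \mbP^1_F \to X$.
The equivalence relation generated by links is called {\it $R$-equivalence} and is written $P \sim Q$.
\end{Def}

By a {\it valued field} we mean a field $F$ with a surjective valuation $v \colon F^{\times} \to \mbQ$.
Recall that a valuation with values in $\mbQ$ extends, with values in $\mbQ$, to any algebraic extension, and that the residue degree of a finite extension is at most its degree.
For a nonzero vector $a \in F^{N+1}$, let $v (a)$ be the least valuation of its entries.
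A point $P \in \mbP^N (F)$ can be written as $[a]$ with $v (a) = 0$, and its {\it reduction} is $\bar{P} = [\bar{a}]$.

\begin{Lem} \label{lem:newton}
Let $F$ be a valued field with valuation ring $B$ and residue field $K$, and let $\mcX \subset \mbP^N_B$ be a closed subscheme.
If $P \sim Q$ in $\mcX (F)$, then $\bar{P} \sim \bar{Q}$ in $\mcX (K)$.
\end{Lem}

\begin{proof}
We may assume that $P$ and $Q$ are linked.
The link is given by a polynomial
\[
a (t) = a_0 + a_1 t + \cdots + a_e t^e, \qquad a_j \in F^{N+1},
\]
which satisfies the homogeneous equations of $\mcX$, with $P = [a_0]$ and $Q = [a_e]$.
Put $P_j = [a_j]$ whenever $a_j \ne 0$.
Consider the Newton polygon, that is, the lower convex hull of the points $(j, v (a_j))$.
It runs from $j = 0$ to $j = e$, so it suffices to link $\bar{P}_i$ and $\bar{P}_j$ in $\mcX (K)$ when $i < j$ index consecutive vertices.

Replacing $a (t)$ by $\mu a (\lambda t)$ with $\lambda, \mu \in F^{\times}$ changes neither $P_i$ nor $P_j$.
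As the value group is $\mbQ$, we can arrange in this way that the edge from $i$ to $j$ lies on the horizontal axis.
Then $a (t)$ has coefficients in $B$, and
\[
\bar{a} (t) = \bar{a}_i t^i + \cdots + \bar{a}_j t^j, \qquad \bar{a}_i \ne 0, \quad \bar{a}_j \ne 0.
\]
This polynomial satisfies the reduced equations.
It therefore defines a morphism $\mbP^1_K \to \mcX$, which sends $0$ to $\bar{P}_i$ and $\infty$ to $\bar{P}_j$.
\end{proof}

\begin{Rem} \label{rem:val}
Let $p$ be a prime, and let $c_1,\dots,c_N \in \mbC$ be algebraically independent over $\mbQ$.
Then $\mbC$ can be made a valued field of residue characteristic $p$ in which the $c_i$ are units whose residues are algebraically independent over $\mbF_p$.
Indeed, complete the $c_i$ to a transcendence basis $T$, assign to a polynomial in $\mbQ [T]$ the least $p$-adic valuation of its coefficients, and extend from $\mbQ (T)$ to $\mbC$.
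\end{Rem}

Fix a structure of valued field on $\mbC$.
Let $\mfo$ be the valuation ring and $\K$ the residue field, which is algebraically closed.

\begin{Def}
A $\K$-variety $Y$ is a {\it reduction} of a complex variety $X$ if
\[
X = \Proj (A \otimes \mbC) \quad \text{and} \quad Y = \Proj (A \otimes \K)
\]
for some finitely generated graded $\mfo$-algebra $A$ such that $A_0 = \mfo$, each $A_j$ is free, and $A \otimes \K$ is a domain.
\end{Def}

\begin{Prop} \label{prop:spec}
Let $Y$ be a reduction of $X$.
\begin{enumerate}
\item If $X$ is stably rational, then $\delta_Y$ is $R$-equivalent over $\K (Y)$ to a point of $Y (\K)$.
\item If $X$ is birational to a conic bundle, then over some extension of $\K (Y)$ of degree at most $2$, the point $\delta_Y$ is $R$-equivalent to a point other than itself.
\end{enumerate}
\end{Prop}

\begin{proof}
Assign to a nonzero element of $A \otimes \mbC$ the least valuation of its coordinates in a homogeneous basis of $A$.
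This is a valuation, because $A \otimes \K$ is a domain, and it makes $F = \mbC (X)$ a valued field.
The elements of $F$ of valuation $0$ are the quotients $a/b$ with $a, b$ in the same $A_j$ and $\bar{a}, \bar{b} \ne 0$.
Hence the residue field is $\K (Y)$.
Embed $\mcX = \Proj A$ in some $\mbP^N_{\mfo}$ by a Veronese map.
Then $\delta_X$ reduces to $\delta_Y$.

(1) There is a dense open subset $U$ of an affine space which is isomorphic to an open subset of some $X \times \mbA^e$.
Let $\rho \colon U \to X$ be the projection.
Its generic fiber is a dense open subset of $\mbA^e_F$, so $\delta_X = \rho (u)$ for some $u \in U (F)$.
Take any $u_0 \in U (\mbC)$.
The restriction of $\rho$ to a line through $u$ and $u_0$ extends to a morphism $\mbP^1_F \to X$, so $\delta_X \sim \rho (u_0)$.
The reduction of $\rho (u_0)$ lies in $Y (\K)$, and Lemma \ref{lem:newton} applies.

(2) Here $F$ is the function field of a smooth conic over a field $L$ of transcendence degree $\dim X - 1$ over $\mbC$.
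The conic becomes $\mbP^1$ over an extension $L'/L$ of degree at most $2$, so $F$ has an extension $F' = L' (t)$ of degree at most $2$.
The point $\delta_X \in X (L' (t))$ extends to a morphism $\psi \colon \mbP^1_{L'} \to X$.
After base change to $F'$ we obtain $\delta_X = \psi (t) \sim \psi (0)$.

Since $P = \psi (0)$ is defined over $L'$, its image is not dense in $X$.
Thus some nonzero homogeneous $h \in A \otimes \mbC$ vanishes at $P$, and after scaling we have $h \in A$ and $\bar{h} \ne 0$.
Extend the valuation to $F'$.
The residue field has degree at most $2$ over $\K (Y)$, and over it $\delta_Y \sim \bar{P}$ by Lemma \ref{lem:newton}.
Finally $\bar{P} \ne \delta_Y$, because $\bar{h}$ vanishes at $\bar{P}$.
\end{proof}

\section{Differential forms on inseparable coverings} \label{sec:forms}

In this section and the next, $\K$ is an algebraically closed field of characteristic $p > 0$, and \emph{all differentials are taken over $\K$}.
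We fix a smooth $\K$-variety $Z$ of dimension $n \ge 3$, a line bundle $\mcL$ on $Z$, and a positive multiple $m$ of $p$.

\subsection{Critical points}

Let $s \in H^0 (Z, \mcL^m)$.
Given a local generator $\tau$ of $\mcL$ and local coordinates $x_1,\dots,x_n$, we write $s = f \tau^m$ and $f_i = \partial f/\partial x_i$.
Since $d (u^m f) = u^m d f$ for every unit $u$, the expressions $d f \otimes \tau^m$ glue to a section $d s$ of $\Omega^1_Z \otimes \mcL^m$.
Its zero scheme $\Crit (s)$ has the ideal
\[
J = (f_1,\dots,f_n),
\]
which is therefore independent of $\tau$ and of the coordinates.
At a closed point $\msq \in \Crit (s)$, the image of $J$ in $\mfm_{\msq}/\mfm_{\msq}^2$ is spanned by the rows of the Hessian matrix of $f$.

\begin{Def}
The section $s$ is {\it mild} if $\Crit (s)$ is finite and the Hessian has rank at least $2$ at each of its points.
\end{Def}

The condition at $\msq$ says exactly that there are local coordinates $x_1,\dots,x_n$ vanishing at $\msq$ with $x_1, x_2 \in J$.

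\begin{Lem} \label{lem:mild}
Let $V \to H^0 (Z,\mcL^m)$ be a linear map from a finite-dimensional vector space such that $V$ surjects onto $\mcL^m \otimes \mcO_Z/\mfm_{\msq}^3$ for every closed point $\msq$.
Suppose that $Z$, $\mcL$ and this map are defined over a subfield $\K_0 \subset \K$.
Then any element of $V$ whose coordinates are algebraically independent over $\K_0$ gives a mild section.
\end{Lem}

\begin{proof}
Let $I \subset Z \times V$ be the locus of pairs $(\msq,s)$ with $\msq \in \Crit (s)$, and let $I' \subset I$ be the closed subset where the Hessian has rank at most $1$.
The fiber of $I$ over $\msq$ is a linear subspace of codimension $n$ in $V$.
It is not contained in $I'$, since it has an element with $f \equiv x_1 x_2$ modulo $\mfm_{\msq}^3$.
Hence $\dim I' < \dim I = \dim V$.
Both loci are defined over $\K_0$, so over a point of $V$ which is generic over $\K_0$ the fiber of $I$ is finite and that of $I'$ is empty.
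\end{proof}

The surjectivity holds when $Z$ is a subvariety of a projective space, $\mcL^m = \mcO_Z (d)$ with $d \ge 2$, and $V$ is the space of forms of degree $d$.

\subsection{Koll\'ar's forms}

From now on $s$ is a mild section with nonempty zero divisor.
Let
\[
\pi \colon Y = Z [\sqrt[m]{s}] \to Z
\]
be the finite covering given locally by $y^m = f$.
The divisor $(s = 0)$ is smooth outside $\Crit (s)$, hence reduced.
Eisenstein's criterion along one of its components shows that $y^m - f$ is irreducible, so $Y$ is a variety.
Let $Y^{\circ}$ be the complement of the finite set $\Sigma = \pi^{-1} (\Crit (s))$.

We recall the construction of \cite[V.5]{Kol2}.
Let $\omega \in H^0 (Z, \Omega_Z^n \otimes \mcL^m)$.
Near a point outside $\Crit (s)$, the form $d f$ is part of a basis of $\Omega^1_Z$.
So locally $\omega = d s \wedge \theta$ for an $(n-1)$-form $\theta$, which is unique up to adding a form $d f \wedge \theta'$.
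As $\pi^* d f = d (y^m) = 0$, the forms $\pi^* \theta$ glue to
\[
\eta_{\omega} \in H^0 (Y^{\circ}, \Omega_Y^{n-1}).
\]
If $\omega = h \, d x_1 \wedge \cdots \wedge d x_n \otimes \tau^m$ in any local coordinates, then where $f_i \ne 0$ we have
\begin{equation} \label{eq:eta}
\eta_{\omega} = (-1)^{i-1} \frac{h}{f_i} \bigwedge_{j \ne i} d x_j.
\end{equation}
The sheaf $\Omega_Y^1$ is generated by $d x_1,\dots,d x_n, d y$ with the single relation $\sum f_j d x_j = 0$.
Where $f_i \ne 0$, it thus has a basis consisting of $d y$ and the $d x_j$ with $j \ne i$.
In particular, if $\omega \ne 0$, then $\eta_{\omega}$ is nonzero at the generic point of $Y$.

\section{Rational curves on inseparable coverings} \label{sec:curves}

We keep the above notation and write $\eta = \eta_{\omega}$.
Let $K$ be a finitely generated field extension of $\K$.
For $P \in Y (K)$ we define $\eta (P) \in \Omega_K^{n-1}$ by
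\[
\eta (P) =
\begin{cases}
P^* \eta & \text{if $P \in Y^{\circ} (K)$}, \\
0 & \text{otherwise}.
\end{cases}
\]
This section shows that $\eta (P)$ is constant along rational curves.

\begin{Prop} \label{prop:const}
Let $\varphi \colon \mbP^1_K \to Y$ be a $\K$-morphism.
There is an $\alpha \in \Omega_K^{n-1}$ such that $\varphi^* \eta = \alpha$ on $\varphi^{-1} (Y^{\circ})$ and $\eta (\varphi (c)) = \alpha$ for all $c \in \mbP^1 (K)$.
In particular, $\eta (P)$ depends only on the $R$-equivalence class of $P \in Y (K)$.
\end{Prop}

Since $\mbP^1_K = \Spec K \times_{\K} \mbP^1_{\K}$, we have
\begin{equation} \label{eq:split}
\Omega^{n-1}_{\mbP^1_K} \cong \bigl( \Omega_K^{n-1} \otimes_K \mcO \bigr) \oplus \bigl( \Omega_K^{n-2} \otimes_K \mcO (-2) \bigr).
\end{equation}
This sheaf is locally free, and its global sections are the constant forms $\alpha \in \Omega_K^{n-1}$.
What remains is to control $\varphi^* \eta$ at the points mapping to $\Sigma$.

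\begin{Lem} \label{lem:local}
Suppose that $\varphi^{-1} (Y^{\circ})$ is nonempty, and let $c \in \mbP^1_K$ be a closed point with $\varphi (c) \in \Sigma$.
Let $R$ be the local ring at $c$ and $u$ a uniformizer.
Then
\[
\varphi^* \eta \in u \, \Omega_R^{n-1} + d u \wedge \Omega_R^{n-2}.
\]
Hence $\varphi^* \eta$ is regular at $c$, and its pullback to $\Spec R/(u)$ is zero.
\end{Lem}

\begin{proof}
Choose local coordinates $x_1,\dots,x_n$ vanishing at $\msq = \pi (\varphi (c))$ with $x_1,x_2 \in J$.
We denote elements of $\mcO_{Z,\msq}$ and their images in $R$ by the same letters.
The ideal $J R$ is nonzero, since the generic point of $\mbP^1_K$ maps to $Y^{\circ}$.
As $R$ is a discrete valuation ring, $J R = (f_i)$ for some $i$.

The product $\prod_{j \ne i} x_j$ has $n - 1 \ge 2$ factors, all divisible by $u$.
One of them is $x_1$ or $x_2$, and that one is divisible by $f_i$.
Therefore
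\begin{equation} \label{eq:vanish}
\frac{1}{f_i} \prod_{j \ne i} x_j \in u R.
\end{equation}
Next, $d x_j = x_j \lambda_j$ with $\lambda_j \in \Omega_R^1 + R \, d u/u$.
Indeed, take $\lambda_j = d w/w + e \, d u/u$ if $x_j = w u^e$ with $w$ a unit, and $\lambda_j = 0$ if $x_j = 0$ in $R$.
Since $d u \wedge d u = 0$,
\begin{equation} \label{eq:log}
\bigwedge_{j \ne i} \lambda_j \in \Omega_R^{n-1} + \frac{d u}{u} \wedge \Omega_R^{n-2}.
\end{equation}
By \eqref{eq:eta}, the form $\varphi^* \eta$ is $\pm h$ times the product of the elements in \eqref{eq:vanish} and \eqref{eq:log}.
\end{proof}

\begin{proof}[Proof of \emph{Proposition \ref{prop:const}}]
If $\varphi^{-1} (Y^{\circ})$ is empty, take $\alpha = 0$.
Otherwise $\varphi^* \eta$ extends to all of $\mbP^1_K$ by Lemma \ref{lem:local}, so it is a constant form $\alpha$ by \eqref{eq:split}.
Its pullback by any $c \in \mbP^1 (K)$ is then $\alpha$.
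This pullback equals $\eta (\varphi (c))$, by definition if $\varphi (c)$ lies in $Y^{\circ}$, and by Lemma \ref{lem:local} if it does not.
\end{proof}

\begin{Cor} \label{cor:generic}
The generic point of $Y$ has the following properties.
\begin{enumerate}
\item If $\Omega_Z^n \otimes \mcL^m$ has a nonzero section, then $\delta_Y$ is not $R$-equivalent over $\K (Y)$ to a point of $Y (\K)$.
\item If $\Omega_Z^n \otimes \mcL^m$ is very ample, then over any finite separable extension $K$ of $\K (Y)$, the point $\delta_Y$ is $R$-equivalent only to itself.
\end{enumerate}
\end{Cor}

\begin{proof}
(1) For $\omega \ne 0$ we have $\eta_{\omega} (\delta_Y) \ne 0$.
On the other hand, $\eta_{\omega} (P) = 0$ if $P$ factors through $\Spec \K$.
Apply Proposition \ref{prop:const}.

(2) We must show that any $\varphi \colon \mbP^1_K \to Y$ with $\varphi (0) = \delta_Y$ is constant, that is, factors through $\Spec K$.
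Such a $\varphi$ is dominant, so it induces $\varphi^* \colon \K (Y) \to K (t)$.
Let $\omega_0,\dots,\omega_N$ be nonzero sections which embed $Z$ in $\mbP^N$.
Put $g_j = \omega_j/\omega_0$ and $\eta_j = \eta_{\omega_j}$, so that $\eta_j = g_j \eta_0$ by \eqref{eq:eta}.
Proposition \ref{prop:const} gives $\varphi^* \eta_j = \eta_j (\delta_Y)$ for every $j$.
Hence
\[
\varphi^* (g_j) \, \eta_0 (\delta_Y) = \varphi^* \eta_j = g_j \, \eta_0 (\delta_Y) \quad \text{in } \Omega^{n-1}_{K (t)}.
\]
The form $\eta_0 (\delta_Y)$ stays nonzero under the separable extensions $\K (Y) \subset K \subset K (t)$.
Thus $\varphi^* (g_j) = g_j \in K$ for all $j$, which means that $\pi \circ \varphi$ is constant.
As $\pi$ is finite, so is $\varphi$.
\end{proof}

\begin{Rem} \label{rem:extend}
Suppose that a variety $Y'$ contains $Y$ as an open subset, and that $Y' \setminus Y$ consists of finitely many smooth points of $Y'$.
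Then $\eta$ extends across these points, since they have codimension at least $2$.
If we add them to $Y^{\circ}$, the proofs of Proposition \ref{prop:const} and Corollary \ref{cor:generic}(1) apply to $Y'$ unchanged.
This is needed only for Theorem \ref{mainthmwt}.
\end{Rem}

\section{Proofs of the main theorems} \label{sec:proof}

\begin{proof}[Proof of \emph{Theorem \ref{mainthm}}]
Since $f$ is very general, we may assume that its coefficients are algebraically independent over $\mbQ$.
Choose a prime $p \mid m$, taking $p$ odd if $m$ is not a power of $2$.
Apply Remark \ref{rem:val} to $p$ and these coefficients, and put
\[
A = \mfo [x_0,\dots,x_n,y]/(y^m - f), \qquad \deg y = d/m.
\]
The graded pieces of $A$ are free, because the equation is monic in $y$.
By Lemma \ref{lem:mild} with $Z = \mbP^n_{\K}$, $\mcL = \mcO (d/m)$ and $\K_0 = \mbF_p$, the section $\bar{f}$ is mild.
In particular it is squarefree, and $A \otimes \K$ is a domain.
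So the covering $Y = (y^m = \bar{f})$ of $\mbP^n_{\K}$ is a reduction of $X$.

We have $\Omega^n_Z \otimes \mcL^m \cong \mcO (d-n-1)$.
If $d \ge n+1$, then this bundle has a nonzero section, and $X$ is not stably rational by Proposition \ref{prop:spec}(1) and Corollary \ref{cor:generic}(1).
If $d \ge n+2$, then it is very ample.
If moreover $p$ is odd, then extensions of degree at most $2$ are separable, and $X$ is not birational to a conic bundle by Proposition \ref{prop:spec}(2) and Corollary \ref{cor:generic}(2).
\end{proof}

\begin{proof}[Proof of \emph{Theorem \ref{mainthmgen}}]
Let $g_1,\dots,g_r$ be the equations of $Z$.
We may assume that the coefficients of $g_1,\dots,g_r,f$ are algebraically independent over $\mbQ$.
Choose $p$ and the valuation as above, and put
\[
A = \mfo [x_0,\dots,x_{n+r},y]/(g_1,\dots,g_r, \, y^m - f).
\]
By Bertini's theorem, the generic forms $\bar{g}_i$ define a smooth complete intersection $\bar{Z}$ of dimension $n$, and its homogeneous coordinate ring $S = \K [x]/(\bar{g}_1,\dots,\bar{g}_r)$ is a domain.
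Lemma \ref{lem:mild}, with $\K_0$ generated by the coefficients of the $\bar{g}_i$, shows that $\bar{f}$ is mild on $\bar{Z}$.
By Eisenstein's criterion again, $A \otimes \K = S [y]/(y^m - \bar{f})$ is a domain.

The rings $A \otimes \K$ and $A \otimes \mbC$ are complete intersections of the same type, so they have the same Hilbert function.
By Nakayama's lemma each $A_j$ is generated by $\dim (A_j \otimes \mbC)$ elements, hence is free.
Thus the covering $y^m = \bar{f}$ of $\bar{Z}$ is a reduction of $X$.
Adjunction gives $\Omega^n_{\bar{Z}} (d) \cong \mcO_{\bar{Z}} (\nu)$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of \emph{Theorem \ref{mainthmwt}}]
Let $x_1,\dots,x_n,y,z$ be the coordinates, of weights $1,\dots,1,a,b$, and let $X$ be the hypersurface.
The ambient space has at most two singular points and the forms of degree $d$ have no common zero, so $X$ is nonsingular by Bertini's theorem.
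It is Fano by adjunction, as $d < n+a+b$.

Let $p$ be a prime dividing $m$ but not $l$.
Write the equation of $X$ as
\[
z^m - f (x,y) + p \sum_{j=1}^{m-1} z^j g_j (x,y) = 0.
\]
We may assume that the coefficients of $f$ and the $g_j$ are algebraically independent over $\mbQ$, and we apply Remark \ref{rem:val} to them.
Let $Y'$ be the hypersurface $z^m = \bar{f}$ over $\K$.

The part $(x \ne 0)$ of $Y'$ is the covering associated with $\mcL = \mcO (b)$ and $s = \bar{f}$ on the smooth variety $Z = (x \ne 0) \subset \mbP_{\K} (1^n,a)$.
On each chart $(x_i \ne 0) \cong \mbA^n$, the forms of degree $d \ge 2 a$ include all polynomials of degree at most $2$.
So $\bar{f}$ is mild by Lemma \ref{lem:mild}, and $z^m - \bar{f}$ is irreducible.
The equation of $X$ being monic in $z$, the variety $Y'$ is a reduction of $X$.

The rest of $Y'$ is the finite set given by $x = 0$ and $z^m = c y^l$, where $c \ne 0$.
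At these points $y z \ne 0$, so $\mathbb{G}_m$ acts freely on the affine cone because $a$ and $b$ are coprime.
The cone is smooth there, since $\partial \bar{f}/\partial y = l c y^{l-1} \ne 0$.
Hence these points are smooth on $Y'$.
Finally $\Omega_Z^n \otimes \mcL^m \cong \mcO_Z (d-n-a)$ has a nonzero section.
By Remark \ref{rem:extend} and Proposition \ref{prop:spec}(1), $X$ is not stably rational.
\end{proof}

\end{document}
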